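\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\frob}{\mathrm{Frob}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

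\begin{document}
\title[Twisted Siegel-Weil formulas by direct matching]{Twisted Siegel-Weil formulas for $\GL_2$\\ by direct matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's twisted Siegel-Weil formula, which expresses the twisted theta integral of a non-Galois quartic CM field as a Doi-Naganuma lift, and of the accompanying equality of automorphic representations. One formula gives the matching Schwartz function at all ramified and archimedean places, and weak approximation then gives the identity. Neither strong multiplicity one nor the irreducibility of the lift is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Siegel-Weil formula computes the theta lift of the trivial character of an orthogonal group. Twisted versions, for non-trivial characters, were found by Snitz \cite{Snitz07} for $\mathrm{O}(3)$ and by Gan \cite{Gan08} in a cubic setting. Recently Zhang \cite{Zh26} obtained one for the norm form of a non-Galois quartic CM field. Its other side is a Doi-Naganuma lift \cite{DN69,Zagier75,Kudla78}, as in earlier formulas for Hilbert Eisenstein series \cite{BLY22,LZ25}. In this note we prove Zhang's formula by a more elementary argument.

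Let $K$ be a non-Galois quartic CM field with real quadratic subfield $E$, and put $\rN=\Nm_{E/\Q}$. Let $F$ be the real quadratic field over which the Galois closure of $K$ is cyclic. We take the Hecke characters $\chi$ of $K$ and $\rho$ of $F$ considered in \cite{Zh26}, see Section \ref{sec:fields}. Their theta lifts are the twisted theta integral $\theta_\chi(\cdot,\phi)$ on $\GL_2(\A_E)$ and Hecke's integral $\theta_\rho(\cdot,\Xi)$ on $\GL_2(\A)$, where $\phi\in\Sc(\A_K)$ and $\Xi\in\Sc(\A_F)$. Let $\pi_\chi$ and $\pi_\rho$ be the automorphic representations they generate, that is, the spans of their right translates.

Let $V=\Q^2\oplus E$ with quadratic form $xy-\rN z$. The Doi-Naganuma lift of $f\in\pi_\rho$ with respect to $\varphi\in\Sc(V(\A))$ is
\begin{equation}\label{eq:I}
I(h,\varphi,f)=\int_{[\SL_2]}\theta_V\big(g\,d(\nu(h)),h,\varphi\big)\,f\big(g\,d(\nu(h))\big)\,dg,\qquad h\in\GL_2(\A_E),
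\end{equation}
where $d(a)=\smat100a$ and $\nu(h)=(\rN\det h)^{-1}$.

\begin{theorem}[Twisted Siegel-Weil formulas]\label{thm:main}
For every $\phi\in\Sc(\A_K)$ there are $\varphi\in\Sc(V(\A))$, $\Xi\in\Sc(\A_F)$ and a finite sum $f\in\pi_\rho$ of right translates of $\theta_\rho(\cdot,\Xi)$ such that
\begin{equation}\label{eq:main}
\theta_\chi(h,\phi)=I(h,\varphi,f)\qquad\text{for all }h\in\GL_2(\A_E).
\end{equation}
At almost all primes, $\varphi$ and $\Xi$ are the characteristic functions of $\Z_p^2\oplus\Oc_{E,p}$ and $\Oc_{F,p}$.

The identity can be achieved with $f=\theta_\rho(\cdot,\Xi)$ if and only if the Whittaker function of $\theta_\chi(\cdot,\phi)$ vanishes at $\smat\alpha001$ whenever $\rN\alpha\notin\Nm_{F/\Q}\A_F^\times$.
\end{theorem}

\begin{theorem}\label{thm:bc}
Let $\Theta(\pi_\rho)$ be the span of the lifts $I(\cdot,\varphi,f)$ with $\varphi\in\Sc(V(\A))$ and $f\in\pi_\rho$. Then $\Theta(\pi_\rho)=\pi_\chi$.
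\end{theorem}

\begin{remark}\label{rem:translates}
These are Theorems 1.1 and 1.2 of \cite{Zh26}. No translates appear in the notation there, because Section 5.1 of that paper identifies the set of Hecke's integrals with the representation $\pi_\rho$. If translates are not allowed, the formula is false for some $\phi$, even with finite sums of pairs $(\varphi,\Xi)$. Indeed, $\theta_\rho(\cdot,\Xi)$ is an extension by zero, so its lift vanishes wherever $\chi_{F/\Q}(\rN\det h)=-1$. Since $F\not\subset K$, there is such an $h$ with $\det h\in\Nm_{K/E}\A_K^\times$, and then $\theta_\chi(h,\phi)\neq0$ for suitable $\phi$. The last sentence of Theorem \ref{thm:main} says exactly when the untranslated formula holds.
\end{remark}

\subsection*{Proof Strategy}
Zhang compares the unramified Whittaker functions of the two sides, case by case according to the Frobenius element in a group of order $32$. The remaining places are handled by strong multiplicity one, together with the irreducibility of $\pi_\chi$ and $\Theta(\pi_\rho)$. One could also start from the description of quadratic base change by the Weil representation \cite{Cognet85}. We use neither route.

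A cusp form with given central character is determined by its Kirillov function, the restriction of its Whittaker function to the matrices $\smat\alpha001$. So it is enough to match Kirillov functions. At unramified primes this is an identity for one $2\times2$ matrix. At the other places nothing has to be computed: \emph{every} Schwartz function supported away from the non-units is the local Kirillov function of a lift, by the explicit formula \eqref{eq:explicit}. An arbitrary $\phi$ is reduced to this situation by the Fourier transform.

As in \cite[Section 4]{Zh26}, we unfold the lift in the mixed model. The use of Kirillov functions and weak approximation is borrowed from Piatetski-Shapiro's proof of strong multiplicity one \cite{PS79}. Theorem \ref{thm:main} needs no representation theory beyond the formulas for the Weil representation. For Theorem \ref{thm:bc} we also quote the description of $\pi_\chi$ in \cite{JL70,HK91}.

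\subsection*{Outlook and generalization}
The argument applies to any characters $\chi,\rho$ of finite order for which $\Ind_K^E\chi$ is irreducible and is the restriction of $\Ind_F^\Q\rho^{-1}$. Formula \eqref{eq:explicit} also provides matching data at ramified places, a problem raised in the introduction of \cite{Zh26}. We do not discuss the application to twisted CM values given there.

\medskip
Section 2 fixes notation. Section 3 computes the Kirillov functions of the two sides of \eqref{eq:main}, and Section 4 matches them.

\section{Preliminaries}
For a number field $L$, a place $p\le\infty$ of $\Q$ and a finite set $S$ of such places, we write $L_p=L\otimes\Q_p$ and $L_S=\prod_{p\in S}L_p$. Let $\psi$ be the standard character of $\Q\backslash\A$ and $\psi_L=\psi\circ\tr_{L/\Q}$. Put $G=\SL_2$,
\[
n(b)=\smat1b01,\quad m(a)=\smat a00{a^{-1}},\quad t(a)=\smat a001,\quad w=\smat01{-1}0,
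\]
and $N=\{n(b)\}$. Right translation is denoted by $R$. Haar measures on adelic groups are products of local measures. For $G$ and for tori, these give volume $1$ to the standard maximal compact subgroups at finite places.

\subsection{Number fields and characters}\label{sec:fields}
As in \cite[Section 2]{Zh26}, we are given a Galois extension $M/\Q$ with group $(\Z/4\Z)^2\rtimes\Z/2\Z=\{(a,b,c)\}$, the last factor interchanging the first two. Put $\sigma=(1,0,0)$ and $\tau=(1,0,1)$. Then $K$, $E$ and $F$ are the fixed fields of $\langle\tau\rangle$, $\langle\tau,\sigma^2\rangle$ and $\{(a,b,0)\}$. (Zhang writes $M_{32},\widetilde K_4,\widetilde F_2$ for $M,K,E$.) We identify Galois characters with Hecke characters by the Artin map, and define
\[
\chi(\tau)=\zeta_8=e^{\pi i/4},\qquad \rho(a,b,0)=(-1)^ai^b,\qquad r=\Ind_F^\Q\rho^{-1}.
\]
We have $\tau^2=(1,1,0)$ and $\sigma^2\tau\sigma^{-2}=\tau^5$. Neither $\chi$ nor $\rho$ equals its Galois conjugate, so both are non-trivial on the ideles of norm one. The following lemma is a variant of an isomorphism in \cite{Li16} and \cite[Section 2.2]{Zh26}.

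\begin{lemma}\label{lem:galois}
The restriction of $r$ to $\Gal(M/E)$ is $\Ind_K^E\chi$.
\end{lemma}
\begin{proof}
The matrix $r(\tau)$ has trace $0$, and its square is the scalar $\rho(1,1,0)^{-1}=i$. So its eigenvalues are $\pm\zeta_8$. Since $r(\tau^5)=-r(\tau)$, the two eigenlines are interchanged by $r(\sigma^2)$.
\end{proof}

\subsection{Weil representation for $\GL_2$}
Let $(V_0,Q)$ be a quadratic space of dimension $2e$ over $L$, with discriminant character $\chi_{V_0}$. Locally and globally, the Weil representation of $G$ is given by
\[
\omega(n(b))\varphi(x)=\psi_L(bQ(x))\varphi(x),\qquad \omega(m(a))\varphi(x)=\chi_{V_0}(a)|a|^e\varphi(ax),
\]
and $\omega(w)$ is the self-dual Fourier transform times a root of unity. A similitude $h$ with factor $\nu=\nu(h)$ acts by $\lambda(h)\varphi(x)=|\nu|^{-e/2}\varphi(h^{-1}x)$, and
\begin{equation}\label{eq:comm}
\omega(g)\lambda(h)=\lambda(h)\,\omega\big(d(\nu)^{-1}g\,d(\nu)\big),\qquad g\in G,
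\end{equation}
see \cite[\S1]{JL70}. We put $\omega(g\,d(\nu),h)=\omega(g)\lambda(h)$, and $\theta_{V_0}(g,h,\varphi)=\sum_{x\in V_0(L)}\omega(g,h)\varphi(x)$ when $\det g=\nu(h)$.

We write $(x,y,z)\in V$ as $X=\smat x{z'}zy$, where $'$ is the conjugation of $E$. As in \cite{Zh26}, $h\in\GL_2(\A_E)$ acts by $X\mapsto(\rN\det h)^{-1}hX\,{}^th'$. In particular
\begin{equation}\label{eq:action}
n(b)^{-1}(x,0,z)=(x-\tr(bz),0,z),\qquad t(\alpha)^{-1}(x,0,z)=(x,0,\alpha z).
\end{equation}
The mixed model is given by the partial Fourier transform
\[
\Fc\varphi(\eta,z)=\int\varphi(x,\eta_1,z)\psi(x\eta_2)\,dx,\qquad\eta=(\eta_1,\eta_2),
\]
which is an isomorphism of Schwartz spaces. Let $\omega_0$ be the Weil representation of $(E,-\rN)$. On the generators $n(b),m(a),w$ one checks that $\Fc(\omega(g)\varphi)(\eta,\cdot)=\omega_0(g)\Fc\varphi(\eta g,\cdot)$. We define
\begin{equation}\label{eq:A}
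A_\varphi(g,z)=\int\omega(g)\varphi(x,0,z)\psi(x)\,dx,\quad\text{so that}\quad A_\varphi(g,\cdot)=\omega_0(g)\Fc\varphi\big((0,1)g,\cdot\big).
\end{equation}

\subsection{Cusp forms}
By a cusp form we mean a smooth function $\Phi$ on $\GL_2(L)\backslash\GL_2(\A_L)$ of uniform moderate growth, with a unitary central character and constant term zero. Such a function and its derivatives are rapidly decreasing. Its Whittaker function and its \emph{Kirillov function} are
\[
W_\Phi(g)=\int_{L\backslash\A_L}\Phi(n(b)g)\psi_L(-b)\,db,\qquad \kappa_\Phi(\alpha)=W_\Phi(t(\alpha)),\quad\alpha\in\A_L^\times.
\]

\begin{lemma}\label{lem:density}
A cusp form $\Phi$ with $\kappa_\Phi=0$ is zero.
\end{lemma}
\begin{proof}
The Fourier coefficients of $b\mapsto\Phi(n(b)t(\alpha))$ are $0$ and $\kappa_\Phi(\xi\alpha)$, $\xi\in L^\times$. Hence $\Phi$ vanishes on $\GL_2(L)B(\A_L)$, where $B$ is the upper triangular group. This set is dense, since $\mathbb P^1(L)$ is dense in $\GL_2(\A_L)/B(\A_L)=\prod_v\mathbb P^1(L_v)$ by weak approximation.
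\end{proof}

\section{Theta integrals and Whittaker functions}

\subsection{Twisted theta integral and Hecke's integral}\label{sec:binary}
Let $(L'/L,\mu)$ be $(K/E,\chi)$ or $(F/\Q,\rho)$, and give $L'$ the quadratic form $\Nm y=y\bar y$. If $\det g=\Nm y$ with $y\in\A_{L'}^\times$, put
\[
\theta_\mu(g,\phi)=\int_{[\SO(L')]}\theta_{L'}(g,yh,\phi)\,\mu(yh)\,dh,\qquad\phi\in\Sc(\A_{L'}).
\]
This function is extended by left $\GL_2(L)$-invariance, and then by zero, to $\GL_2(\A_L)$. Its central character is $\chi_{L'/L}\,\mu|_{\A_L^\times}=\det\Ind\mu$. Its constant term is a multiple of $\int_{[\SO(L')]}\mu=0$, so it is a cusp form. Unfolding the sum over the vectors of norm $1$ gives its Whittaker and Kirillov functions
\begin{equation}\label{eq:binary}
W(g,\phi)=\int_{\Nm y=\det g}\omega(g,y)\phi(1)\mu(y)\,dy,\qquad
\kappa(\alpha,\phi)=|\alpha|^{1/2}\int_{\Nm y=\alpha}\phi(\bar y)\mu(y)\,dy,
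\end{equation}
an empty integral being zero. For pure tensors these are products of local integrals, which we denote by the same letters. Up to non-vanishing factors, $\kappa$ is integration along the fibres of the norm. Therefore
\begin{equation}\label{eq:onto}
\phi_S\mapsto\kappa(\cdot,\phi_S)\quad\text{maps }C_c^\infty(L_S'^{\times})\text{ onto }C_c^\infty(\Nm L_S'^{\times}).
\end{equation}

For a $2\times2$ matrix $Y$ let $s_j(Y)=\tr\operatorname{Sym}^jY$, with $s_j=0$ for $j<0$. Let $v$ be a place of $L$ above a prime unramified in $M$, and let $\phi_v^0$ be the characteristic function of $\Oc_{L',v}$. Then $W(\cdot,\phi^0_v)$ is right $\GL_2(\Oc_v)$-invariant, and the second integral in \eqref{eq:binary} is the sum of $\mu$ over the integral ideals of norm $(\alpha)$. This is a coefficient of the Euler factor $L_v(s,\mu)=L_v(s,\Ind\mu)$, so
\begin{equation}\label{eq:spherical}
\kappa(\alpha,\phi_v^0)=|\alpha|^{1/2}s_{v(\alpha)}\big((\Ind\mu)(\frob_v)\big).
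\end{equation}
In particular, the Hecke operator $T_v$ acts on $W(\cdot,\phi_v^0)$ by $q_v^{1/2}\tr(\Ind\mu)(\frob_v)$, where $q_v$ is the order of the residue field.

Call a Schwartz function on a finite product of local fields \emph{flat} if its support has positive distance from the set of non-units. If $\phi_p\in\Sc(K_p)$ is flat, then by \eqref{eq:binary} $\kappa(\cdot,\phi_p)$, extended by zero, is a flat Schwartz function on $E_p$. The next lemma is modelled on a standard property of Kirillov models \cite[\S2]{JL70}. At the real places we use an argument familiar from uncertainty principles, cf.\ \cite{AB77}.

\begin{lemma}\label{lem:flat}
Let $\phi=\phi_S\otimes\phi^S\in\Sc(\A_K)$. Then $\theta_\chi(\cdot,\phi)$ is a finite sum of functions $R(g)\theta_\chi(\cdot,\bigotimes_{p\in S}\phi_p\otimes\phi^S)$ with $g\in\SL_2(E_S)$ and all $\phi_p$ flat.
\end{lemma}
\begin{proof}
We have $R(g)\theta_\chi(\cdot,\phi)=\theta_\chi(\cdot,\omega(g)\phi)$ for $g\in\SL_2(\A_E)$. It thus suffices, at each place $v$ of $E$ above $S$, to bring $\phi_v$ to the form $\phi_1+\omega(w)\phi_2$ with $\phi_1,\phi_2$ flat, without changing the theta integral.

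If $v$ is finite and $K_v$ is a field, the flat functions and their Fourier transforms form two distinct hyperplanes in $\Sc(K_v)$, so they span it.

If $K_v=E_v^2$, the flat functions form $(\ker\delta)^{\otimes2}$ and their Fourier transforms form $(\ker\int)^{\otimes2}$, where $\delta$ is evaluation at $0$. Since $\delta$ and $\int$ are linearly independent, the sum of these spaces is the common kernel of $\int\otimes\,\delta$ and $\delta\otimes\int$. Let $y=(\varpi,\varpi^{-1})$ for a uniformizer $\varpi$. Then $\lambda(y)$ multiplies these two functionals by $q_v^{\mp1}$, so $(\lambda(y)-q_v)(\lambda(y)-q_v^{-1})\phi_v$ has the required form. This operator multiplies the theta integral by $(\chi(y)^{-1}-q_v)(\chi(y)^{-1}-q_v^{-1})\ne0$, and we divide by this number.

If $K_v=\C$, let $P$ be multiplication by a function $c\in C_c^\infty(\C)$ with $c=1$ near $0$ and $\|c\|_2<1$. Put $T=\omega(w)P\omega(w)^{-1}P$. The kernel of $P\omega(w)^{-1}P$ is smooth and compactly supported, with $L^2$-norm $\|c\|_2^2$. So $T$ has norm less than $1$ on $L^2(\C)$ and maps $L^2(\C)$ continuously to $\Sc(\C)$. Hence $1-T$ has the continuous inverse $1+T(1-T)^{-1}$ on $\Sc(\C)$. Now
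\[
1-T=(1-P)+\omega(w)(1-P)\omega(w)^{-1}P,
\]
and the image of $1-P$ consists of flat functions. All these operators are continuous, so they can be applied to each variable of a function in $\Sc(K_\infty)=\Sc(\C^2)$.
\end{proof}

\subsection{Doi-Naganuma lift}
Let $\epsilon=\det r^{-1}$ be the central character of $\pi_\rho$. From \eqref{eq:I} we get
\begin{equation}\label{eq:equiv}
R(h)I(\cdot,\varphi,f)=I\big(\cdot,\lambda(h)\varphi,R(d(\nu(h)))f\big).
\end{equation}

\begin{proposition}\label{prop:lift}
For $f\in\pi_\rho$, the lift $I=I(\cdot,\varphi,f)$ is a cusp form with the same central character as $\pi_\chi$. Its Kirillov function is the absolutely convergent integral
\begin{equation}\label{eq:kirillov}
\kappa(\alpha,\varphi,W_f)=\int_{N(\A)\backslash G(\A)}A_\varphi(g,\alpha)\,W_f\big(d(\rN\alpha)^{-1}g\big)\,dg.
\end{equation}
\end{proposition}
For factorizable data, \eqref{eq:kirillov} is a product of local integrals $\kappa(\alpha_p,\varphi_p,W_p)$.

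\begin{proof}
The form $f$ is rapidly decreasing, while theta series have uniform moderate growth, even with their terms replaced by absolute values. This gives the smoothness and growth of $I$ and justifies the unfolding below. Left $\GL_2(E)$-invariance follows from \eqref{eq:comm}. A scalar $a\in\A_E^\times$ acts on $V(\A)$ as $c=(\rN a)^{-1}$, so $\lambda(a)=\omega(m(c)^{-1})$ and $d(\nu(a))=c\,m(c)^{-1}$. By \eqref{eq:equiv} the central character is $\epsilon^{-1}\circ\rN$, which is $\det\Ind\chi$ by Lemma \ref{lem:galois}.

\emph{Fourier expansion.} Apply Poisson summation in the variable $x$ to $\theta_V$. The non-zero $\eta\in\Q^2$ are the vectors $(0,1)\gamma$ with $\gamma\in N(\Q)\backslash G(\Q)$. Unfolding and using \eqref{eq:action} and \eqref{eq:A}, we obtain
\begin{equation}\label{eq:fourier}
I(n(b))=C(\varphi_0,f)+\int_{N(\Q)\backslash G(\A)}\sum_{z\in E}\psi_E(bz)A_\varphi(g,z)f(g)\,dg,
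\end{equation}
where $\varphi_0=\Fc\varphi(0,\cdot)$ and $C(\varphi_0,f)=\int_{[G]}\sum_{z\in E}\omega_0(g)\varphi_0(z)f(g)\,dg$. We have $A_\varphi(n(x)g,z)=\psi(-x\rN z)A_\varphi(g,z)$. So the term $z=0$ vanishes because $f$ is cuspidal, and the term $z=1$ gives \eqref{eq:kirillov} for $\alpha=1$.

For general $\alpha$ put $D=d(\rN\alpha)^{-1}$. By \eqref{eq:equiv}, \eqref{eq:comm} and \eqref{eq:action},
\[
\kappa_I(\alpha)=|\rN\alpha|\int_{N(\A)\backslash G(\A)}A_\varphi(D^{-1}gD,\alpha)\,W_f(gD)\,dg.
\]
The substitution $g\mapsto DgD^{-1}$ divides the first entry of the bottom row by $\rN\alpha$, hence divides the measure by $|\rN\alpha|$. This gives \eqref{eq:kirillov}.

\emph{Cuspidality.} By \eqref{eq:equiv} and \eqref{eq:fourier}, it remains to show that the $G(\A)$-invariant pairing $C$ is zero. By Chebotarev's theorem, choose a large prime $p$ with Frobenius $\sigma$. It is inert in $E$, the function $\varphi_0$ is fixed by $\Gamma=G(\Z_p)$, and $f$ is fixed by $\GL_2(\Z_p)$ with $T_pf=p^{1/2}(i-1)f$. The form $f'=R(d(p))f$, translated at the place $p$, is fixed by $\Gamma'=d(p)\Gamma d(p)^{-1}$.

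The group $\Gamma'$ contains $n(p^{-1}\Z_p)$ and $w^{-1}n(p\Z_p)w$. So a $\Gamma'$-fixed function on $E_p$ is supported in $p\Oc_{E,p}$, and its Fourier transform is supported in $\Oc_{E,p}$. The latter makes it $\Oc_{E,p}$-periodic, so it is zero. Averaging over $\Gamma'$ therefore gives $C(\varphi_0,f')=0$. The average of $f'$ over $\Gamma$ is $T_pf/(p+1)$, so $C(\varphi_0,f)=0$.
\end{proof}

\section{Twisted Siegel-Weil formulas}
We first deduce the theorems from two local statements, Lemma \ref{lem:unramified} and Proposition \ref{prop:match}, which are proved afterwards. Throughout, $S$ is a finite set of places containing $\infty$ and the primes ramified in $M$. For $p\notin S$, let $\phi_p^0$, $\varphi_p^0$, $\Xi_p^0$ be the characteristic functions of $\Oc_{K,p}$, $\Z_p^2\oplus\Oc_{E,p}$, $\Oc_{F,p}$.

\subsection{The formula and base change}

\begin{proof}[Proof of Theorem \ref{thm:main}]
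Choose $S$ so that $\phi=\phi_S\otimes\bigotimes_{p\notin S}\phi_p^0$, and put $\Xi_p=\Xi_p^0$ for $p\notin S$. For $p\in S$, use \eqref{eq:onto} to choose $\Xi_p$ such that $\kappa(\cdot,\Xi_p)$ vanishes identically on none of the finitely many square classes in $\Nm F_p^\times$. Let $\mathcal C_p\ni1$ be a set of representatives of $\Q_p^\times/\Nm F_p^\times$, and put
\[
f=\sum_{c\in\prod_{p\in S}\mathcal C_p}f_c,\qquad f_c=R(d(c))\theta_\rho(\cdot,\Xi).
\]
Then $W_f=\prod_pW_p$. For $p\in S$, the summands of $W_p$ have disjoint supports, so every square class of $\Q_p^\times$ contains the determinant of a point where $W_p\neq0$.

For this fixed $f$, the lifts $I(\cdot,\varphi_S\otimes\bigotimes_{p\notin S}\varphi_p^0,f)$ form a vector space, which is stable under $\SL_2(E_S)$ by \eqref{eq:equiv}. By Lemma \ref{lem:flat} we may therefore assume that $\phi_S=\bigotimes_{p\in S}\phi_p$ with all $\phi_p$ flat. Then for every $p\le\infty$ there is $\varphi_p$ with
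\[
\kappa(\alpha,\varphi_p,W_p)=\kappa(\alpha,\phi_p),\qquad\alpha\in E_p^\times.
\]
For $p\notin S$ it is $\varphi_p^0$, by Lemma \ref{lem:unramified}, and for $p\in S$ it is given by Proposition \ref{prop:match}. By Proposition \ref{prop:lift}, $I(\cdot,\varphi,f)-\theta_\chi(\cdot,\phi)$ is a cusp form with Kirillov function zero. Lemma \ref{lem:density} gives \eqref{eq:main}.

For the last assertion, let $\phi$ be arbitrary again and let $\varphi$ satisfy \eqref{eq:main}. By \eqref{eq:binary} and \eqref{eq:kirillov}, for any $\Xi$ the Kirillov function of a lift of $R(d(c))\theta_\rho(\cdot,\Xi)$ is supported on $\{\alpha:\rN\alpha\in c\Nm\A_F^\times\}$. The case $c=1$ shows that the stated condition is necessary. These sets are disjoint for the different $c$ occurring in $f$. So if the condition holds, $I(\cdot,\varphi,f_1)$ already has Kirillov function $\kappa(\cdot,\phi)$, and it equals $\theta_\chi(\cdot,\phi)$ by Lemma \ref{lem:density}.
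\end{proof}

For Theorem \ref{thm:bc} we recall from \cite[\S\S1, 4, 5]{JL70} and \cite[Section 13]{HK91} that $\pi_\chi$ is the restricted tensor product of the irreducible admissible representations $\pi_{\chi,v}$. Here $\pi_{\chi,v}$ is induced from the $\chi_v$-part of the Weil representation of $\{g:\det g\in\Nm K_v^\times\}$. At a real place this part consists of the radial Schwartz functions on $\C$, with the $L^2$ inner product. These are all the smooth vectors of its completion, because $\mathfrak{so}(2)$ acts by the Hermite operator. Thus $\pi_\chi$ contains every smooth vector of its closure in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Theorem \ref{thm:main} and \eqref{eq:equiv} give $\pi_\chi\subset\Theta(\pi_\rho)$. Conversely, let $I=I(\cdot,\varphi,f)$. By linearity we may assume that $\varphi$ and $W_f$ are factorizable, with factors $\varphi^0_p$ and $W(\cdot,\Xi_p^0)$ outside some $S$. By Lemma \ref{lem:unramified},
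\[
\kappa_I(\alpha)=u(\alpha_S)\prod_{p\notin S}\kappa(\alpha_p,\phi_p^0)
\]
with $u$ smooth on $E_S^\times$. Write any $c\in C_c^\infty(E_S^\times)$ as $c(\alpha)=\int_{E_S}\hat c(b)\psi_E(b\alpha)\,db$. The operator $U_c=\int_{E_S}\hat c(b)R(n(b))\,db$ acts on cusp forms and multiplies Kirillov functions by $c(\alpha_S)$. By \eqref{eq:onto}, $cu$ is a finite sum of multiplicative translates of functions $\kappa(\cdot,\phi_S)$. So $U_cI$ has the same Kirillov function as an element of $\pi_\chi$, and $U_cI\in\pi_\chi$ by Lemma \ref{lem:density}.

Write $I=I_1+I_2$ with $I_1$ in the closure of $\pi_\chi$ and $I_2\perp\pi_\chi$. Since $I$ is a smooth vector, so is $I_1$. Hence $I_1\in\pi_\chi$, and $I_2$ is a cusp form. The operators $U_c$ respect this orthogonal decomposition, so $U_cI_2=0$ for all $c$. Thus $\kappa_{I_2}=0$, and $I_2=0$ by Lemma \ref{lem:density}.
\end{proof}

\subsection{Matching unramified parts}
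The sum below is the local form of the classical divisor sum for the coefficients of a Doi-Naganuma lift, cf.\ \cite{Zagier75}.

\begin{lemma}\label{lem:unramified}
For $p\notin S$ and $W_p=W(\cdot,\Xi_p^0)$, we have $\kappa(\alpha,\varphi_p^0,W_p)=\kappa(\alpha,\phi_p^0)$ for all $\alpha\in E_p^\times$.
\end{lemma}
\begin{proof}
Let $Y=r(\frob_p)$ and $\Delta=\det Y=\epsilon(p)^{-1}$. By \eqref{eq:spherical},
\[
W_p(d(p^{-j}))=\Delta^jp^{-j/2}s_j(Y^{-1})=p^{-j/2}s_j(Y).
\]
The integrand in \eqref{eq:kirillov} is right $G(\Z_p)$-invariant, so we integrate over $g=m(a)$ with measure $|a|^{-2}d^\times a$. We have $d(\rN\alpha)^{-1}m(a)=a\,d(a^2\rN\alpha)^{-1}$. Also $A_{\varphi^0_p}(m(a),\alpha)$ equals $\chi_{E/\Q}(a)|a|$ if $a^{-1}$ and $a\alpha$ are integral, and is zero otherwise. Taking $a=p^{-k}$, we get
\[
\kappa(\alpha,\varphi_p^0,W_p)=|\rN\alpha|^{1/2}\sum_{k\ge0,\ \alpha\in p^k\Oc_{E,p}}\big(\chi_{E/\Q}(p)\Delta\big)^k\,s_{v_p(\rN\alpha)-2k}(Y).
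\]
Expanding in the eigenvalues of $Y$ shows that, for $i,j\geq0$,
\[
s_i(Y)s_j(Y)=s_{i+j}(Y)+\Delta\,s_{i-1}(Y)s_{j-1}(Y),\qquad s_j(Y^2)=s_{2j}(Y)-\Delta\,s_{j-1}(Y^2).
\]
Iterate the first identity if $p$ splits in $E$, and the second if $p$ is inert. In both cases the sum over $k$ equals $\prod_{v\mid p}s_{v(\alpha)}(r(\frob_v))$. The claim follows from Lemma \ref{lem:galois} and \eqref{eq:spherical}.
\end{proof}

\subsection{Matching ramified and archimedean parts}

\begin{proposition}\label{prop:match}
Let $p\le\infty$, and let $W$ be a smooth function on $\GL_2(\Q_p)$ with $W(a\,n(x)g)=\epsilon(a)\psi(x)W(g)$ for $a\in\Q_p^\times$, $x\in\Q_p$. Suppose that every square class of $\Q_p^\times$ contains the determinant of a point where $W\ne0$. Then for every flat $u\in\Sc(E_p)$ there is $\varphi\in\Sc(V(\Q_p))$ with $\kappa(\alpha,\varphi,W)=u(\alpha)$ for all $\alpha\in E_p^\times$.
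\end{proposition}
\begin{proof}
Pick one such point for each square class. Let $\beta\ge0$ be a smooth compactly supported function on $\Q_p^\times N(\Q_p)\backslash\GL_2(\Q_p)$ which is positive at these points. Then
\[
J(\ell)=\int_{N(\Q_p)\backslash G(\Q_p)}(\beta|W|^2)\big(d(\ell)^{-1}g\big)\,dg
\]
is smooth and positive on $\Q_p^\times$, and $J(a^2\ell)=|a|^2J(\ell)$. Define
\begin{equation}\label{eq:explicit}
A(g,\alpha)=\frac{u(\alpha)}{J(\rN\alpha)}\,(\beta\overline W)\big(d(\rN\alpha)^{-1}g\big),\qquad \Fc\varphi\big((0,1)g,\cdot\big)=\omega_0(g)^{-1}A(g,\cdot),
\end{equation}
and $\Fc\varphi(0,\cdot)=0$. Since $A(n(x)g,\alpha)=\psi(-x\rN\alpha)A(g,\alpha)$, the function $\omega_0(g)^{-1}A(g,\cdot)$ depends only on $(0,1)g$, so the definition makes sense. If $\Fc\varphi$ is a Schwartz function, then $A_\varphi=A$ by \eqref{eq:A}, and $\kappa(\alpha,\varphi,W)=u(\alpha)$ by the definition of $J$.

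To see that it is one, write $g=m(a)^{-1}k$ with $k$ in the compact group $\mathcal K=G(\Z_p)$ or $\SO(2)$. Then \eqref{eq:explicit} becomes
\[
\big(\omega_0(k)\Fc\varphi((0,a)k,\cdot)\big)(z)=\frac{(\chi_{E/\Q}\epsilon)(a)}{|a|}\,u(az)\,b(\rN z,k),\qquad b(\ell,k)=\frac{(\beta\overline W)(d(\ell)^{-1}k)}{J(\ell)},
\]
where $b\in C_c^\infty(\Q_p^\times\times\mathcal K)$. On the support of the right side, $|\rN z|$ is bounded above and below, and $|\rN(az)|$ is bounded below because $u$ is flat. So $|a|$ and $\|z\|$ are bounded below, and $\|az\|\gg|a|+\|z\|$. The right side is therefore a Schwartz function of $(a,z)$ which vanishes for small $|a|$ and depends smoothly on $k$. These properties are preserved by $\omega_0(k)^{-1}$. Since $(a,k)\mapsto(0,a)k$ gives polar coordinates on $\Q_p^2\setminus\{0\}$, it follows that $\Fc\varphi$ is a Schwartz function.
\end{proof}

\end{document}
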